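\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hn}{\widehat{\nabla}}

\begin{document}

\title[Analyticity of codimension-two free boundaries]{Analyticity of codimension-two free boundaries: quasilinear thin obstacles and triple junctions of optimal partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
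We prove that the regular free boundary of the thin obstacle problem is real analytic for every analytic elliptic variational integral, in particular for minimal graphs over curved thin obstacles. We also prove that the triple junctions of spectral optimal partitions are real analytic. Both results come from one Schauder estimate, in which the position of the free boundary is one of the unknowns.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Two free boundaries of codimension two}
Let $d\geq3$ and let $D\subseteq\R^{d}$ be bounded and open. The quasilinear thin obstacle problem is to minimize
\begin{equation}\label{energy}
\int_{D}F(x,u,\nabla u)\,dx,\qquad D_{p}^{2}F(x,u,p)>0,
\end{equation}
among functions with $u\geq\psi$ on a hypersurface $\Sigma$. In the \emph{interior problem} $\Sigma$ cuts $D$ into two parts, and in the \emph{boundary problem} $\Sigma$ is a relatively open part of $\partial D$. The main example is the area integrand $F=\sqrt{1+|p|^{2}}$, whose study goes back to Nitsche \cite{Ni}.

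\begin{definition}
The free boundary $\Gamma$ is the relative boundary of $\{u=\psi\}$ in $\Sigma$. A point $x_{0}\in\Gamma$ is regular if
\begin{equation}\label{regular}
\limsup_{\Sigma\ni x\to x_{0}}\frac{u(x)-\psi(x)}{|x-x_{0}|^{3/2}}>0.
\end{equation}
\end{definition}

For the Dirichlet energy, solutions are $C^{1,1/2}$ on each side of $\Sigma$ by \cite{AC}, and $\Gamma$ is $C^{1,\alpha}$ near regular points by \cite{ACS}. Minimal graphs with a flat obstacle and symmetric data were treated by Focardi and Spadaro \cite{FS}; see \cite{FRS} for the parametric problem. The general case is due to Spadaro.

\begin{known}[{\cite[Theorems B and C]{Sp}}]\label{spadaro}
Let $F$ be $C^{3}$, let $\Sigma$ and $\psi$ be $C^{1,1}$, and let $u$ be a Lipschitz local minimizer in the interior or the boundary problem. Then $u$ is locally $C^{1,1/2}$ up to $\Sigma$ from each side. The regular points form a relatively open subset of $\Gamma$, which is locally a $(d-2)$-dimensional $C^{1,\alpha}$ submanifold for some $\alpha>0$.
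\end{known}

In \cite{Sp} a point is called regular when its blow-up of degree $3/2$ is not zero. This agrees with \eqref{regular}, because the convergence is locally uniform and the non-zero blow-ups found there have non-zero trace on the thin plane.

Our second problem is the optimal partition problem
\begin{equation}\label{partition}
\min\Big\{\sum_{i=1}^{m}\lambda_{1}(\Omega_{i}):\ \Omega_{1},\dots,\Omega_{m}\subseteq D\mbox{ open and disjoint}\Big\}.
\end{equation}
For a minimizer, let $\lambda_{i}$ be the first Dirichlet eigenvalue of $\Omega_{i}$, and let $u_{i}\geq0$ be the normalized eigenfunction, extended by zero. By \cite{CTV,CL}, the $u_{i}$ are locally Lipschitz in $D$, their common zero set $\mathcal{F}$ is the interface of the partition, and
\begin{equation}\label{extremality}
-\Delta u_{i}\leq\lambda_{i}u_{i},\qquad-\Delta\Big(u_{i}-\sum_{j\neq i}u_{j}\Big)\geq\lambda_{i}u_{i}-\sum_{j\neq i}\lambda_{j}u_{j}\quad\mbox{in }D.
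\end{equation}
For $x_{0}\in\mathcal{F}$ set
\begin{equation*}
\mathsf{H}(\rho)=\rho^{1-d}\int_{\partial B_{\rho}(x_{0})}\sum u_{i}^{2},\qquad\mathsf{N}(\rho)=\frac{\rho^{2-d}}{\mathsf{H}(\rho)}\int_{B_{\rho}(x_{0})}\sum(|\nabla u_{i}|^{2}-\lambda_{i}u_{i}^{2}).
\end{equation*}
Almgren's monotonicity formula \cite{TT} says that for small $\rho$, locally uniformly in $x_{0}$,
\begin{equation}\label{almgren}
(\log\mathsf{H})'=2\mathsf{N}/\rho,\qquad e^{C\rho}(\mathsf{N}(\rho)+1)\mbox{ is non-decreasing}.
\end{equation}
The frequency $\mathsf{N}(0^{+})$ is either $1$, and then $\mathcal{F}$ is a hypersurface near $x_{0}$, or at least $3/2$ \cite{ST}. Points of the second kind form a $(d-2)$-rectifiable set \cite{Al}. Points of frequency exactly $3/2$ are called \emph{triple junctions}, and they were described by Ognibene and Velichkov.

\begin{known}[\cite{OV}]\label{ognibene}
For a minimizer of \eqref{partition}, the set $\mathcal{F}_{3/2}$ of points of frequency $3/2$ is locally a $(d-2)$-dimensional $C^{1,\alpha}$ manifold. Near each of its points, $\mathcal{F}$ consists of three hypersurfaces with common boundary $\mathcal{F}_{3/2}$, which are $C^{1,\alpha}$ up to $\mathcal{F}_{3/2}$ and meet there at angles of $120$ degrees.
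\end{known}

\subsection{Analyticity of the free boundary}
For linear equations, higher regularity of $\Gamma$ is well understood. For the Laplacian, the regular set is smooth by De Silva and Savin \cite{DS}, and analytic by Koch, Petrosyan and Shi \cite{KPS}. Smooth and analytic coefficients were treated by Koch, R\"uland and Shi \cite{KRS}; see also \cite{Zh} for $C^{2,\alpha}$ regularity by a boundary Harnack principle. These results cannot be iterated for \eqref{energy}. The matrix $D^{2}_{p}F(x,u,\nabla u)$ is in general only $C^{1/2}$, however smooth $\Gamma$ may be.

Two special cases of our problems can be reached through the theorem of Krummel \cite{Kr} on analyticity of branch sets of two-valued harmonic functions and minimal graphs. One is the symmetric minimal graph over a flat obstacle, which reflects to a two-valued minimal graph \cite{FS}. The other is the analogue of \eqref{extremality} with all $\lambda_{i}=0$. For a curved obstacle or a general integrand there is no such reflection. For \eqref{partition} one still obtains a two-valued function, but it fails to be $C^{3}$ across any interface with $\lambda_{i}\neq\lambda_{j}$.

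To our knowledge, Theorems~\ref{spadaro} and~\ref{ognibene} are the best available results in their generality. We improve both to analyticity.

\begin{theorem}\label{thm obstacle}
Let $u$ be a Lipschitz local minimizer of \eqref{energy}, in the interior or the boundary problem, and let $x_{0}\in\Gamma$ be regular. Assume that $F$, $\Sigma$ and $\psi$ are real analytic for $x$ in a neighborhood of $x_{0}$. Then $\Gamma$ is a real analytic $(d-2)$-dimensional submanifold near $x_{0}$. If the data are $C^{\infty}$, then $\Gamma$ is $C^{\infty}$ near $x_{0}$.
\end{theorem}

\begin{theorem}\label{thm partition}
For every minimizer of \eqref{partition}, the set $\mathcal{F}_{3/2}$ of triple junctions is a real analytic $(d-2)$-dimensional submanifold of $D$.
\end{theorem}

\begin{remark}
No symmetry is assumed in Theorem~\ref{thm obstacle}. It applies to minimal graphs, and to graphs of prescribed analytic mean curvature, over any analytic thin obstacle. Theorem~\ref{thm partition} is the counterpart for \eqref{partition} of the theorem of Kinderlehrer, Nirenberg and Spruck \cite{KNS} on the edge along which three minimal surfaces meet.
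\end{remark}

The plan is to write the solution as its leading homogeneous terms, with coefficients varying along the free boundary, plus a remainder. A displacement of the free boundary adds a term of homogeneity $1/2$. After linearization, the position of the free boundary is therefore one more coefficient in this expansion.

\subsection{Model wedges and homogeneous solutions}
We write $x=(t,z)\in\R^{d-2}\times\mathbb{C}$ and $z=z_{1}+iz_{2}=re^{i\theta}$, so that $z_{2}=x_{d}$. We call $\{r=0\}$ the edge. The wedge $W=\{r>0\}$ comes in three versions, each with a \emph{side condition} for a function $h$ on $W$.
\begin{itemize}
\item[(I)] The slit domain: $\theta\in[-\pi,\pi]$, and $h=0$ at $\theta=\pm\pi$.
\item[(II)] The half space: $\theta\in[0,\pi]$, and $h=0$ at $\theta=\pi$. The face $\theta=0$ carries Neumann data.
\item[(III)] The double cover: $\theta\in\R/4\pi\mathbb{Z}$, and $h(\theta+2\pi)=-h(\theta)$.
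\end{itemize}
They model the interior problem, the boundary problem and the triple junction. Terms on the face $\theta=0$ are always to be omitted in cases (I) and (III).

Consider $-\partial_{\theta}^{2}$ with the side condition, and with the Neumann condition at $\theta=0$ in case (II). Its eigenvalues are numbers $\mu^{2}$ with $2\mu$ a positive integer. Each eigenfunction $\varphi$ gives a harmonic function $r^{\mu}\varphi(\theta)$. Those with $\mu<2$ are
\begin{equation*}
\begin{aligned}
&\mbox{(I)}\ \ \re z^{1/2},\ z_{2},\ \re z^{3/2};\qquad\mbox{(II)}\ \ \re z^{1/2},\ \re z^{3/2};\\
&\mbox{(III)}\ \ \re z^{1/2},\ \im z^{1/2},\ \re z^{3/2},\ \im z^{3/2}.
\end{aligned}
\end{equation*}
We denote them, or any fixed non-zero multiples of them, by $p_{j}=r^{\mu_{j}}\varphi_{j}(\theta)$. Throughout the paper
\begin{equation*}
U=\re z^{3/2},\qquad0<\alpha<\frac{1}{2},\qquad\sigma=\frac{3}{2}+\alpha,\qquad s_{j}=\sigma-\mu_{j}.
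\end{equation*}

\subsection{A criterion for analyticity}
Let $Q_{R}=\{|t|<R,\ r<R\}$. For a function $h$ on $W\cap Q_{4}$, or on a face of it, we set
\begin{equation*}
\|h\|_{\cC^{k}_{s}}=\sum_{l\leq k}\sup r^{l-s}|\nabla^{l}h|+\sup r(x)^{k+\alpha-s}\frac{|\nabla^{k}h(x)-\nabla^{k}h(x')|}{|x-x'|^{\alpha}}.
\end{equation*}
Here $x,x'$ are joined in $W$ by a segment of length at most $r(x)/2$. For functions $G=G(t,r)$ we set
\begin{align*}
\|G\|_{\cA^{s}}&=\sup|G|+\|\nabla G\|_{\cC^{2}_{s-1}}\qquad(0<s<1),\\
\|G\|_{\cA^{1+\alpha}}&=\sup|G|+\sup|\nabla_{t}G|+\|\nabla\nabla_{t}G\|_{\cC^{1}_{\alpha-1}}+\|\partial_{r}G\|_{\cC^{2}_{\alpha}}.
\end{align*}
An element of $\cA^{s}$ is $C^{s}$ up to the edge, where $C^{1+\alpha}$ means $C^{1,\alpha}$.

\begin{definition}
$X$ is the Banach space of tuples $w=((G_{j})_{j},v)$ vanishing outside $Q_{3}$, where $G_{j}\in\cA^{s_{j}}$, and $v\in\cC^{2}_{\sigma}$ satisfies the side condition. For $w\in X$ we put
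\begin{equation}\label{def L}
h=\sum_{j}G_{j}p_{j}+v,\qquad Lw=\Big(\Delta h,\ \partial_{z_{2}}h\big|_{\theta=0},\ (\cD G_{j})_{j}\Big),
\end{equation}
where $\cD=\Delta_{t}+\partial_{r}^{2}-\frac{2}{r}\partial_{r}$. The target space is $Y=\cC^{0}_{\sigma-2}\times\cC^{1}_{\sigma-1}\times\prod_{j}\cC^{1}_{s_{j}-2}$.
\end{definition}

The equations $\cD G_{j}=0$ serve only to determine $G_{j}$ from its trace on the edge.

Fix $\eta=\eta_{1}(t)\eta_{2}(r)\in C_{c}^{\infty}(Q_{1})$, with $\eta_{1}=1$ near $t=0$ and $\eta_{2}=1$ near $r=0$. For small $\tau\in\R^{d-2}$ let
\begin{equation*}
\Phi_{\tau}(t,z)=(t+\tau\eta,z).
\end{equation*}

\begin{theorem}\label{criterion}
For $\varepsilon$ near $0$, let $N_{\varepsilon}$ be maps from a neighborhood of $0\in X$ to $Y$, and put $N_{\varepsilon,\tau}(w)=N_{\varepsilon}(w\circ\Phi_{\tau}^{-1})\circ\Phi_{\tau}$. Assume that:
\begin{itemize}
\item[(a)] $(\varepsilon,\tau,w)\mapsto N_{\varepsilon,\tau}(w)\in Y$ is analytic near the origin of $\R\times\R^{d-2}\times X$;
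\item[(b)] $D_{w}N_{0}(0)=L$;
\item[(c)] for small $\varepsilon>0$ there is $w^{\varepsilon}=((G_{j}^{\varepsilon})_{j},v^{\varepsilon})\in X$ with $N_{\varepsilon}(w^{\varepsilon})=0$ in $Q_{1}$, and $w^{\varepsilon}\to0$ in $X$ as $\varepsilon\to0$.
\end{itemize}
Then for small $\varepsilon>0$ the traces $G_{j}^{\varepsilon}(\cdot,0)$ are analytic near $t=0$. The same statement holds with ``analytic'' replaced by ``$C^{\infty}$'' in both places.
\end{theorem}

\subsection{The equation of the quotients}
To estimate the coefficients, we divide each angular component of $h$ by the corresponding homogeneous solution. The quotient solves an equation with the degenerate weight $r^{2\mu+1}$. We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^{2}(d\theta)$, and $\Delta'=\Delta_{t}+\partial_{r}^{2}+r^{-1}\partial_{r}$.

\begin{lemma}\label{quotient}
Let $h\in C^{2}(W)$ satisfy the side condition, and let $g=\partial_{z_{2}}h|_{\theta=0}$. If $\varphi$ is an eigenfunction with eigenvalue $\mu^{2}$, then $c=r^{-\mu}\langle h,\varphi\rangle$ satisfies
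\begin{equation}\label{eq quotient}
\Delta_{t}c+\partial_{r}^{2}c+\frac{2\mu+1}{r}\partial_{r}c=r^{-\mu}\Big(\langle\Delta h,\varphi\rangle+\frac{g\,\varphi(0)}{r}\Big).
\end{equation}
\end{lemma}
\begin{proof}
Two integrations by parts give $\langle h_{\theta\theta},\varphi\rangle=-\mu^{2}\langle h,\varphi\rangle-rg\varphi(0)$. Hence $(\Delta'-\mu^{2}r^{-2})(r^{\mu}c)=\langle\Delta h,\varphi\rangle+r^{-1}g\varphi(0)$. Expanding the left side gives \eqref{eq quotient}.
\end{proof}

Since $2\mu+2$ is an integer, the left side of \eqref{eq quotient} is the Laplacian of $\R^{d-2}\times\R^{2\mu+2}$, acting on functions that are radial in the second factor. This leads to the following Schauder estimate.

\begin{proposition}\label{schauder}
In each of the cases (I)--(III), $L:X\to Y$ is bounded, and there is a constant $C_{0}$ such that $\|w\|_{X}\leq C_{0}\|Lw\|_{Y}$ for all $w\in X$.
\end{proposition}

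\subsection{Further comments}
Several ingredients are taken from earlier work. Weighted equations for quotients of solutions were used to prove higher regularity in \cite{TTV} and, in slit domains, in \cite{Zh}. The iteration in Section~\ref{sec expansion}, based on a Hardy inequality, is of the same type as in \cite{Zh}. Expansions along an edge with regularized coefficients are classical for linear equations, see \cite{Da}. Proving analyticity by introducing a parameter is Angenent's method \cite{An}. It was localized in \cite{EPS}, and applied to the Legendre transform of a Signorini solution in \cite{KRS}. Here no Legendre transform is used, and $L$ need not be onto.

The proofs also show that the leading coefficients of the solution are analytic along the free boundary. We make no claim about non-regular points of $\Gamma$, or about points of $\mathcal{F}$ with frequency above $3/2$.

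\section{Weighted H\"older spaces}

\subsection{Products and compositions}
Let $\cB$ be the space of functions $G(t,r)$ with finite norm $\sup|G|+\|\nabla G\|_{\cC^{1}_{\alpha-1}}$. We use the following rules, in which all maps are bounded.
\begin{itemize}
\item[(R1)] $\cC^{k}_{s}\cdot\cC^{k}_{s'}\subseteq\cC^{k}_{s+s'}$, $\nabla\cC^{k}_{s}\subseteq\cC^{k-1}_{s-1}$, and $\cC^{k}_{s}\subseteq\cC^{k}_{s'}$ if $s\geq s'$.
\item[(R2)] $\cB$ is a Banach algebra, and $\cA^{s_{j}}\subseteq\cB\subseteq\cC^{2}_{0}$. If $G\in\cA^{1+\alpha}$, then $\nabla_{t}G\in\cB$ and $\nabla_{z}G\in\cC^{2}_{\alpha}$.
\item[(R3)] Let $Z$ be $\cB$ or $\cC^{k}_{0}$, $k\leq2$. If $f$ is analytic (smooth) near $y_{0}\in\R^{n}$, then $y\mapsto f(y_{0}+y)$ is an analytic (smooth) map from a neighborhood of $0\in Z^{n}$ to $Z$.
\end{itemize}
The first two follow from the definitions and the Leibniz rule. In the analytic case, (R3) is the substitution of a power series in a Banach algebra. In the smooth case, the chain rule gives $\|f(y_{0}+y)\|_{Z}\leq C\|f\|_{C^{3}}$ for small $y$. Taylor's formula then shows that the map is differentiable, with derivative given by multiplication with $Df(y_{0}+y)$, and we iterate.

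Composition with $\Phi_{\tau}^{\pm1}$ is bounded on all these spaces, uniformly for small $\tau$. By the chain rule,
\begin{equation}\label{Dtau}
\big(\nabla(f\circ\Phi_{\tau}^{-1})\big)\circ\Phi_{\tau}=\nabla^{\tau}f:=\nabla f-\frac{\nabla\eta}{1+\tau\cdot\nabla_{t}\eta}\,\tau\cdot\nabla_{t}f.
\end{equation}
So if $N_{\varepsilon}$ is a differential expression, then $N_{\varepsilon,\tau}$ is the same expression with $t$ replaced by $t+\tau\eta$ and $\nabla$ by $\nabla^{\tau}$. The $t$-components of $\nabla\eta/(1+\tau\cdot\nabla_{t}\eta)$ are smooth functions of $(t,r)$, and its $z$-components vanish near the edge. This gives the last rule.
\begin{itemize}
\item[(R4)] The mapping properties of $\nabla$, $\nabla_{t}$, $\nabla_{z}$ and $\cD$ on the spaces above hold for their $\tau$-versions, with analytic dependence on $\tau$ in operator norm. Moreover $t+\tau\eta\in\cB$, and $\nabla^{\tau}f=\nabla f$ if $f$ depends only on $z$.
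\end{itemize}

\subsection{Extension from the edge}
For bounded $f$ on $\R^{d-2}$ let
\begin{equation*}
Ef(\cdot,r)=P_{r}*f,\qquad P_{r}(t)=\frac{c_{d}\,r^{3}}{(|t|^{2}+r^{2})^{(d+1)/2}},\qquad\int P_{r}=1.
\end{equation*}
This is the kernel of \cite{CS} with the weight $r^{-2}$, and a direct computation gives $\cD Ef=0$.

\begin{lemma}\label{extension}
Let $s$ be one of the $s_{j}$. Then $\|Ef\|_{\cA^{s}}\leq C\|f\|_{C^{s}}$. If $G\in\cA^{s}$ vanishes outside $Q_{3}$, then
\begin{equation*}
\|G\|_{\cA^{s}}\leq C\big(\|G(\cdot,0)\|_{C^{s}}+\|\cD G\|_{\cC^{1}_{s-2}}\big).
\end{equation*}
\end{lemma}
\begin{proof}
The kernel is even, has a finite second moment, and satisfies $|\nabla_{t,r}^{l}P_{r}|\leq C_{l}r^{-l}P_{r}$. In particular $E$ reproduces affine functions. Subtracting from $f$ its Taylor polynomial of degree less than $s$ at the point $t$, we get
\begin{equation*}
|\partial_{r}Ef|\leq Cr^{s-1}\|f\|_{C^{s}},\qquad|\nabla_{t,r}^{l}Ef|\leq C_{l}r^{s-l}\|f\|_{C^{s}}\quad(l>s).
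\end{equation*}
Since $E$ is bounded on $L^{\infty}$ and commutes with $\nabla_{t}$, the first claim follows.

Let $\delta=\|\cD G\|_{\cC^{1}_{s-2}}$ and $\widetilde G=G-E(G(\cdot,0))$. Then $\widetilde G$ vanishes on $\{r=0\}$ and at infinity, and $|\cD\widetilde G|\leq\delta r^{s-2}$. Since $\cD r^{s}=-s(3-s)r^{s-2}$, the maximum principle gives $|\widetilde G|\leq C\delta r^{s}$. Interior Schauder estimates on balls of radius $r/2$ give $\|\widetilde G\|_{\cC^{3}_{s}}\leq C\delta$, and this norm controls $\|\widetilde G\|_{\cA^{s}}$.
\end{proof}

\subsection{Rescaling}
Fix $\chi=\chi_{1}(t)\chi_{2}(r)\in C_{c}^{\infty}(Q_{3})$ with $\chi=1$ on $Q_{2}$.

\begin{lemma}\label{rescaling}
Let $G_{j}$ and $v$ be defined in some small cylinder $Q_{\rho}$, with finite $\cA^{s_{j}}$ and $\cC^{2}_{\sigma}$ norms there, and let $v$ satisfy the side condition. Assume that $G_{j}(0)=0$ for all $j$, and that $\nabla G_{j}(0)=0$ when $\mu_{j}=1/2$. Then
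\begin{equation*}
G_{j}^{\varepsilon}(x)=\varepsilon^{2\mu_{j}-3}\chi(x)G_{j}(\varepsilon^{2}x),\qquad v^{\varepsilon}(x)=\varepsilon^{-3}\chi(x)v(\varepsilon^{2}x)
\end{equation*}
define $w^{\varepsilon}\in X$ with $\|w^{\varepsilon}\|_{X}\leq C\varepsilon^{2\alpha}$ for small $\varepsilon>0$.
\end{lemma}
\begin{proof}
Before the multiplication by $\chi$, each weighted norm gains the factor $\varepsilon^{2\mu_{j}-3+2s_{j}}=\varepsilon^{2\sigma-3}=\varepsilon^{2\alpha}$. The sup norms gain the same factor, because $G_{j}\in C^{s_{j}}$ has a vanishing Taylor polynomial at $0$. Multiplication by $\chi$ is bounded, since $\partial_{r}\chi=0$ near the edge.
\end{proof}

\section{Schauder estimate at the edge}

\begin{proof}[Proof of Proposition~\ref{schauder}]
We have
\begin{equation}\label{Delta Gp}
\Delta(G_{j}p_{j})=p_{j}\Big(\Delta_{t}+\partial_{r}^{2}+\frac{2\mu_{j}+1}{r}\partial_{r}\Big)G_{j},\qquad\|\Delta(G_{j}p_{j})\|_{\cC^{0}_{\sigma-2}}\leq C\|G_{j}\|_{\cA^{s_{j}}},
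\end{equation}
and $G_{j}p_{j}$ has zero Neumann data in case (II). So $L$ is bounded. For the lower bound, extend $w$ by zero, let $h$ be as in \eqref{def L}, and take any $\delta>\|Lw\|_{Y}$.

\emph{Step 1: the coefficients.} Let $c_{j}=r^{-\mu_{j}}\langle h,\varphi_{j}\rangle/\langle\varphi_{j},\varphi_{j}\rangle$. Since the $\varphi_{j}$ are orthogonal,
\begin{equation}\label{c minus G}
c_{j}-G_{j}=r^{-\mu_{j}}\frac{\langle v,\varphi_{j}\rangle}{\langle\varphi_{j},\varphi_{j}\rangle}=O(r^{s_{j}}).
\end{equation}
Thus $c_{j}$ is bounded and compactly supported, and it has the same trace as $G_{j}$.

We view $c_{j}$ as a function on $\R^{n}=\R^{d-2}\times\R^{2\mu_{j}+2}$. By Lemma~\ref{quotient}, $\Delta c_{j}=f_{j}$ in $\{r>0\}$, with $|f_{j}|\leq C\delta r^{s_{j}-2}$. The set $\{r=0\}$ now has codimension at least $3$ and $c_{j}$ is bounded, so the equation holds in $\R^{n}$ in the sense of distributions. Hence $c_{j}$ is the Newtonian potential of $f_{j}$.

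Since $0<2-s_{j}<2$, we have $\int_{B_{\rho}(x)}|f_{j}|\leq C\delta\rho^{n+s_{j}-2}$ for every ball. Suppose that $s_{j}<1$ and $|x-x'|=\rho$. Splitting the potential over dyadic annuli gives
\begin{equation*}
|c_{j}(x)-c_{j}(x')|\leq C\delta\sum_{l\leq0}(2^{l}\rho)^{s_{j}}+C\delta\rho\sum_{l>0}(2^{l}\rho)^{s_{j}-1}\leq C\delta\rho^{s_{j}}.
\end{equation*}
If $s_{j}=1+\alpha$, the same computation applies to $\nabla c_{j}$, with $\alpha$ in place of $s_{j}$. In both cases $\|c_{j}\|_{C^{s_{j}}}\leq C\delta$, and Lemma~\ref{extension} gives
\begin{equation}\label{G bound}
\|G_{j}\|_{\cA^{s_{j}}}\leq C\delta.
\end{equation}
The function $c_{j}-G_{j}$ vanishes at $r=0$. If $s_{j}=1+\alpha$, so does its $r$-derivative, because $c_{j}$ is $C^{1}$ and radial in the second factor. Therefore
\begin{equation}\label{low modes}
|c_{j}-G_{j}|\leq C\delta r^{s_{j}}.
\end{equation}

\emph{Step 2: the higher modes.} Let $h^{\perp}=h-\sum c_{j}p_{j}$. This is also the part of $v$ orthogonal to all the $\varphi_{j}$. Put
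\begin{equation*}
q(t,r)=\|h^{\perp}\|_{L^{2}(d\theta)},\qquad q_{1}(t,r)=\|\partial_{\theta}h^{\perp}\|_{L^{2}(d\theta)}.
\end{equation*}
The remaining eigenvalues are at least $4$, so $q_{1}\geq2q$. In case (II) we also have $|h^{\perp}|\leq Cq_{1}$ and $|h_{\theta}|\leq\delta r^{\sigma}$ at $\theta=0$. Where $q>0$, the Cauchy--Schwarz inequality and an integration by parts in $\theta$ give
\begin{align*}
q\,\Delta'q&\geq\langle h^{\perp},\Delta'h^{\perp}\rangle=\langle h^{\perp},\Delta h-r^{-2}h_{\theta\theta}\rangle\\
&=\langle h^{\perp},\Delta h\rangle+r^{-2}\big(q_{1}^{2}+h^{\perp}h_{\theta}\big|_{\theta=0}\big)\geq r^{-2}q_{1}(q_{1}-C_{1}\delta r^{\sigma}).
\end{align*}
As $\sigma<2$, we can fix $M>0$ with $4(1-C_{1}/(2M))>\sigma^{2}$. On the set $\{q>M\delta r^{\sigma}\}$ we then have
\begin{equation*}
\Delta'(q-M\delta r^{\sigma})\geq\sigma^{2}r^{-2}(q-M\delta r^{\sigma})>0.
\end{equation*}
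The function $q-M\delta r^{\sigma}$ is continuous, vanishes at $r=0$, and is non-positive outside a compact set. It cannot have a positive maximum, so $q\leq M\delta r^{\sigma}$.

\emph{Step 3: the remainder.} By \eqref{c minus G}, \eqref{low modes} and Step 2, $\|v\|_{L^{2}(d\theta)}\leq C\delta r^{\sigma}$. By \eqref{Delta Gp} and \eqref{G bound}, $\|\Delta v\|_{\cC^{0}_{\sigma-2}}\leq C\delta$. Also $v$ has the same Neumann data as $h$. We apply the interior, Dirichlet and Neumann Schauder estimates, with the $L^{2}$ norm of $v$ on the right side, in balls and half balls of radius comparable to $r$. They give $\|v\|_{\cC^{2}_{\sigma}}\leq C\delta$.
\end{proof}

\section{Expansion at an edge point}\label{sec expansion}
The next lemma will be used to show that the given solutions belong to our spaces. All balls in this section are intersected with $W$.

\begin{lemma}\label{expansion}
Let $h\in C^{2}(W\cap B_{1})$ satisfy the side condition, and assume that
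\begin{equation*}
|\nabla h|\leq1,\quad|h|\leq|x|^{1/2}r,\quad|\Delta h|\leq|x|^{\alpha}r^{-1/2},\quad\big|\partial_{z_{2}}h|_{\theta=0}\big|\leq|x|^{\alpha}r^{1/2}.
\end{equation*}
Then there is a number $k$ with $|k|\leq C$, real in cases (I), (II) and complex in case (III), such that
\begin{equation*}
\|h-\re(kz^{3/2})\|_{L^{2}(B_{\rho})}\leq C\rho^{d/2+\sigma}\qquad(0<\rho\leq1).
\end{equation*}
\end{lemma}
\begin{proof}
The smallest angular eigenvalue is $1/4$. So every $\phi\in H^{1}(B_{\rho})$ with the side condition satisfies the Hardy inequalities
\begin{equation}\label{hardy}
\int_{B_{\rho}}\frac{\phi^{2}}{r^{2}}+\int_{B_{\rho}\cap\{\theta=0\}}\frac{\phi^{2}}{r}\leq C\int_{B_{\rho}}|\nabla\phi|^{2}.
\end{equation}

By a model solution we mean an $H^{1}$ harmonic function with the side condition and, in case (II), zero Neumann data. Expanding in eigenfunctions of the Laplacian on $W\cap\partial B_{1}$, we write any model solution as a sum of homogeneous ones. The sum is orthogonal for the Dirichlet integral on each ball centered at $0$.

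Apply Lemma~\ref{quotient} to a homogeneous model solution of degree $\kappa$. By \eqref{hardy}, each quotient $c$ is locally $H^{1}$ in $\R^{d-2}\times\R^{2\mu+2}$, so it is harmonic across $\{r=0\}$. It is therefore zero or a polynomial of degree $\kappa-\mu$, radial in the second factor. Consequently the homogeneous model solutions of degree less than $2$ span the space
\begin{equation*}
\mathcal{P}=\operatorname{span}\big(\{p_{j}\}\cup\{t_{l}\,p_{j}:\mu_{j}=1/2\}\big),
\end{equation*}
and their degrees are at most $3/2$.

Let $h_{\rho}$ be the model solution in $B_{\rho}$ which equals $h$ on $\partial B_{\rho}$, and let $\phi=h-h_{\rho}$. By \eqref{hardy} we may cut off $\phi$ near the edge and integrate by parts, which gives
\begin{equation*}
\int_{B_{\rho}}|\nabla\phi|^{2}=-\int_{B_{\rho}}\phi\,\Delta h-\int_{B_{\rho}\cap\{\theta=0\}}\phi\,\partial_{z_{2}}h\leq C\rho^{d/2+\sigma-1}\|\nabla\phi\|_{L^{2}(B_{\rho})}.
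\end{equation*}
Set $\mathcal{E}(\rho)=\min_{P\in\mathcal{P}}\|\nabla(h-P)\|_{L^{2}(B_{\rho})}$. The function $h_{\rho}-P$ has no more energy than $h-P$, and the components of $h_{\rho}$ outside $\mathcal{P}$ have degree at least $2$. Hence
\begin{equation*}
\mathcal{E}(s\rho)\leq s^{d/2+1}\mathcal{E}(\rho)+C\rho^{d/2+\sigma-1}\qquad(0<s<1).
\end{equation*}
Since $\sigma-1<1$, iteration gives $\mathcal{E}(\rho)\leq C\rho^{d/2+\sigma-1}$. The coefficients of degree $\kappa$ of the minimizers at radii $\rho$ and $\rho/2$ then differ by at most $C\rho^{\sigma-\kappa}$. So the minimizers converge along dyadic radii to some $P\in\mathcal{P}$ with bounded coefficients, and by \eqref{hardy},
\begin{equation*}
\|h-P\|_{L^{2}(B_{\rho})}\leq C\rho\|\nabla(h-P)\|_{L^{2}(B_{\rho})}\leq C\rho^{d/2+\sigma}.
\end{equation*}
As $|h|\leq|x|^{3/2}$, the function $P$ is homogeneous of degree $3/2$, and it is the $L^{2}$ limit of $\rho^{-3/2}h(\rho\,\cdot)$. Thus $|P|\leq|x|^{1/2}r$, which excludes the terms $t_{l}p_{j}$.
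\end{proof}

\begin{remark}\label{frozen}
Let $\hat a$ be a constant positive symmetric matrix, viewed as a complex bilinear form. Let $\zeta=\zeta(z)$ be a real-linear automorphism of $\mathbb{C}$, close to the identity and preserving $W$, with $\hat a(\nabla\zeta,\nabla\zeta)=0$. Then $\nabla\re\zeta$ and $\nabla\im\zeta$ are $\hat a$-orthogonal and of equal length. Complete them to an $\hat a$-orthogonal basis of vectors of this length. In the resulting linear coordinates, $\hat a:\nabla^{2}$ is a multiple of the Laplacian, and the conormal derivative is a multiple of the normal derivative. So Lemma~\ref{expansion} holds for these operators, with $\zeta$ in place of $z$ in the conclusion.
\end{remark}

\section{Analyticity along a straight edge}

\begin{proof}[Proof of Theorem~\ref{criterion}]
By (a) and (b), there is $\delta>0$ such that
\begin{equation*}
\|D_{w}N_{\varepsilon,\tau}(w)-L\|\leq\frac{1}{2C_{0}}\qquad\mbox{if }|\varepsilon|,\ |\tau|,\ \|w\|_{X}<\delta.
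\end{equation*}
Let $w_{\tau}=w^{\varepsilon}\circ\Phi_{\tau}$. By (c), if $\varepsilon$ is small, then $\|w_{\tau}\|_{X}<\delta$ for all small $\tau$. We fix such an $\varepsilon$.

The function $g=N_{\varepsilon}(w^{\varepsilon})$ vanishes in $Q_{1}$. The map $\Phi_{\tau}$ sends $Q_{1}$ onto itself and is the identity outside it. Therefore
\begin{equation*}
N_{\varepsilon,\tau}(w_{\tau})=g\circ\Phi_{\tau}=g.
\end{equation*}
By Proposition~\ref{schauder} and Lemma~\ref{implicit} in the Appendix, $\tau\mapsto w_{\tau}\in X$ is analytic (smooth). Evaluation of the $j$-th component at the origin is a bounded linear functional on $X$. Its value on $w_{\tau}$ is $G_{j}^{\varepsilon}(\tau,0)$, which proves the theorem.
\end{proof}

In the next two sections we verify (a)--(c). The symbol $R^{k}_{s}$ stands for any expression which is an analytic (smooth) function of $(\varepsilon,\tau,w)$, near the origin, with values in $\cC^{k}_{s}$. We write the formulas for $\tau=0$. They use only (R1)--(R3), so by (R4) they hold for all small $\tau$ after the substitution following \eqref{Dtau}.

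For (b) we use a consequence of the chain rule. Let $T$ be a differential operator with constant coefficients. The derivative of $(\Psi,\tilde u)\mapsto\big(T(\tilde u\circ\Psi^{-1})\big)\circ\Psi$ at $(\mathrm{id},U)$, in the direction $(\dot\Psi,\dot u)$, is
\begin{equation}\label{variation}
T(\dot u-\dot\Psi\cdot\nabla U)+\dot\Psi\cdot\nabla(TU).
\end{equation}

\section{Proof of Theorem~\ref{thm obstacle}}
We use the wedge (I) for the interior problem and (II) for the boundary problem, and write $e=e_{d}$. We treat analytic data; the proof for smooth data is the same.

\medskip
\noindent\emph{Step 1: normalization.} After an analytic change of variables and a subtraction, we have $x_{0}=0$, $\Sigma=\{x_{d}=0\}$ and $\psi=0$. The integrand remains analytic and elliptic. By Theorem~\ref{spadaro}, $\Gamma$ is a $C^{1,\alpha}$ hypersurface of $\Sigma$ near $0$, and we may take $\alpha<1/2$.

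Each side of $\Gamma$ in $\Sigma$ either lies in the contact set or is disjoint from it. By \eqref{regular}, at least one side is free of contact. If both were, the Euler--Lagrange equation, or the natural boundary condition, would hold across $\Gamma$. Then $u$ would be $C^{2}$ near $0$, which contradicts \eqref{regular}. So exactly one side is in contact.

Let $a=D^{2}_{p}F$. Away from $\Gamma$, the function $u$ is smooth up to $\Sigma$ from each side. Off the contact set it solves
\begin{equation}\label{EL}
a(x,u,\nabla u):\nabla^{2}u+a_{0}(x,u,\nabla u)=0,
\end{equation}
with $a_{0}$ analytic. In case (II), $F_{p_{d}}(x,u,\nabla u)=0$ on the free side of $\Sigma$. On $\Gamma$, both $u$ and its derivatives along $\Sigma$ vanish.

In case (I), the two one-sided gradients agree on the free side, and hence on $\Gamma$. We subtract a multiple of $x_{d}$ so that $\nabla u(0)=0$.

In case (II), the implicit function theorem gives an analytic function $b_{0}$ on $\Sigma$ with $F_{p_{d}}(x,0,b_{0}e)=0$ and $b_{0}(0)=\partial_{d}u(0)$. We subtract $x_{d}b_{0}$ from $u$. The new integrand satisfies $F_{p_{d}}(x,0,0)=0$ on $\Sigma$, and therefore $\nabla u=0$ on $\Gamma$.

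Finally, by a linear change of variables preserving $\Sigma$ and its two sides, we arrange that $a(0,0,0)=I$ and that the contact set is
\begin{equation*}
\{z_{2}=0,\ z_{1}\leq\gamma(t)\},\qquad\gamma\in C^{1,\alpha},\quad\gamma(0)=0,\quad\nabla\gamma(0)=0.
\end{equation*}
In case (II), Taylor's formula lets us write the boundary condition as
\begin{equation}\label{BC}
\ell(x,u,\nabla u)\cdot\nabla u+\ell_{0}(x,u,\nabla u)u=0,\qquad\ell(x,0,0)=a(x,0,0)e,
\end{equation}
with $\ell$ and $\ell_{0}$ analytic.

\medskip
\noindent\emph{Step 2: expansion of $u$ along $\Gamma$.} Functions of $t$ given near $0$ will be cut off before $E$ is applied. Put
\begin{equation}\label{Psi}
G=E\gamma,\qquad\Psi(t,z)=(t,z_{1}+G(t,r),z_{2}),\qquad\tilde u=u\circ\Psi.
\end{equation}
Near $0$, the map $\Psi$ is a $C^{1,\alpha}$ diffeomorphism with $|\nabla^{2}\Psi|\leq Cr^{\alpha-1}$. It preserves $\Sigma$ and sends $\{z_{2}=0,z_{1}\leq0\}$ to the contact set. Let $b(t)=\partial_{d}u(t,\gamma(t),0)$. Then $b\in C^{1/2}$ and $b(0)=0$, and $b\equiv0$ in case (II). Since $u$ is $C^{1,1/2}$ on each side,
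\begin{equation}\label{first bounds}
|(\nabla u)\circ\Psi-b(t)e|\leq Cr^{1/2},\qquad|\tilde u-b(t)z_{2}|\leq Cr^{3/2}.
\end{equation}

For $l<d$, the derivative $\partial_{l}u$ solves a linear equation $\operatorname{div}(a\nabla\partial_{l}u+f)=0$ with $a,f\in C^{1/2}$. It vanishes on the contact set, and in case (II) it satisfies the natural boundary condition on the free side. We apply the $C^{1,\alpha}$ estimate for such equations on balls of radius comparable to $r$, and recover $\partial_{d}^{2}u$ from \eqref{EL}. This gives
\begin{equation}\label{second bounds}
(\nabla^{2}u)\circ\Psi\in\cC^{0}_{-1/2}\quad\mbox{near }0.
\end{equation}
In $\nabla^{2}\tilde u$, the term $\nabla^{2}\Psi$ is multiplied only by $\partial_{z_{1}}u=O(r^{1/2})$. Hence $|\nabla^{2}\tilde u|\leq Cr^{-1/2}$.

For a symmetric matrix $\bar a$ near $I$ and a vector $n$ near $e_{d-1}$, let $\omega(\bar a,n)$ be the root near $i$ of the first equation in
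\begin{equation}\label{omega}
\bar a(\xi,\xi)=0,\qquad\bar a(e,\re\xi)=0,\qquad\mbox{where }\xi=n+\omega e.
\end{equation}
The second equation follows from the formula for the roots of a quadratic. The function $\omega(\bar a,n)$ is analytic. Let $\omega_{t}$ be its value at $\bar a=a((t,\gamma(t),0),0,b(t)e)$ and $n=(-\nabla\gamma(t),1,0)$. Then $t\mapsto\omega_{t}$ is $C^{\alpha}$.

Fix an edge point $x_{1}=(t_{1},0)$ near $0$, and let $\hat a$ be the value of $D\Psi^{-1}a\,D\Psi^{-T}$ there. By \eqref{EL}, \eqref{BC} and the bounds above, $h=\tilde u-b(t_{1})z_{2}$ has bounded gradient and satisfies
\begin{equation*}
|h|\leq C|x-x_{1}|^{1/2}r,\qquad|\hat a:\nabla^{2}h|\leq C|x-x_{1}|^{\alpha}r^{-1/2}.
\end{equation*}
In case (II) we also have $|\hat a(e,\nabla h)|\leq C|x-x_{1}|^{\alpha}r^{1/2}$ on $\{\theta=0\}$. By \eqref{omega}, Remark~\ref{frozen} applies with $\zeta=z_{1}+\omega_{t_{1}}z_{2}$. We obtain bounded real numbers $k(t_{1})$ such that
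\begin{equation}\label{L2 expansion}
\|\tilde u-P_{t_{1}}\|_{L^{2}(B_{\rho}(x_{1}))}\leq C\rho^{d/2+\sigma},\quad P_{t_{1}}=b(t_{1})z_{2}+k(t_{1})\re(z_{1}+\omega_{t_{1}}z_{2})^{3/2},
\end{equation}
uniformly for small $\rho$ and $t_{1}$.

If $|t_{1}-t_{2}|=\rho$, it follows that $\|P_{t_{1}}-P_{t_{2}}\|_{L^{2}(B_{\rho}(x_{1}))}\leq C\rho^{d/2+\sigma}$. Replacing $\omega_{t_{2}}$ by $\omega_{t_{1}}$ costs an error of the same size. The two remaining terms have different homogeneities, so
\begin{equation*}
\rho|b(t_{1})-b(t_{2})|+\rho^{3/2}|k(t_{1})-k(t_{2})|\leq C\rho^{\sigma}.
\end{equation*}
Thus $b\in C^{1/2+\alpha}$ and $k\in C^{\alpha}$.

The functions $\rho^{-3/2}\tilde u(\rho\,\cdot)$ are uniformly Lipschitz on bounded sets, so they converge to $k(0)U$ locally uniformly. By \eqref{regular}, $k(0)>0$. Dividing $u$ by $k(0)$ and rescaling $F$ accordingly, we assume that $k(0)=1$.

\medskip
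\noindent\emph{Step 3: the map $N_{\varepsilon}$.} In this step $w=(G,H,K,v)$ is an arbitrary small element of $X$. Here $G\in\cA^{1+\alpha}$, $H\in\cA^{1/2+\alpha}$ and $K\in\cA^{\alpha}$. In case (II) the component $H$ is absent and we read $H=0$. Define $\Psi$ from $G$ as in \eqref{Psi}, and put
\begin{equation*}
\hn=D\Psi^{-T}\nabla=\nabla-\frac{\nabla G}{1+\partial_{z_{1}}G}\,\partial_{z_{1}}.
\end{equation*}
The functions
\begin{equation*}
\bar a=a(\varepsilon^{2}(t,G,0),0,\varepsilon He),\quad n=(-\nabla_{t}G,1,0),\quad\omega=\omega(\bar a,n),\quad\xi=n+\omega e
\end{equation*}
depend analytically on $(\varepsilon,w)$ with values in $\cB$. Let $\zeta=z_{1}+\omega z_{2}$. Then $\zeta^{\mu}=z^{\mu}(1+(\omega-i)z_{2}/z)^{\mu}=R^{2}_{\mu}$. We set
\begin{equation}\label{ansatz}
\tilde u=Hz_{2}+(1+K)\re\zeta^{3/2}+v,\qquad J=(\varepsilon^{2}\Psi,\varepsilon^{3}\tilde u,\varepsilon\hn\tilde u).
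\end{equation}
The components of $N_{\varepsilon}(w)$ are
\begin{equation}\label{N obstacle}
a(J):\hn^{2}\tilde u+\varepsilon a_{0}(J),\qquad\big(\ell(J)\cdot\hn\tilde u+\varepsilon^{2}\ell_{0}(J)\tilde u\big)\big|_{\theta=0},
\end{equation}
followed by $\cD G$, $\cD H$ and $\cD K$. The expressions \eqref{N obstacle} are the equations \eqref{EL} and \eqref{BC} for $\varepsilon^{-3}u(\varepsilon^{2}\,\cdot)$, written in the coordinates $\Psi$.

We check (a). By (R2), $\hn z_{1}=n+R^{1}_{\alpha}$, $\hn z_{2}=e$ and $z_{2}\hn\omega=R^{1}_{\alpha}$. So $\hn\zeta=\xi+R^{1}_{\alpha}$. Moreover $\hn K$ and $\hn\xi$ are $R^{1}_{\alpha-1}$, and $\hn H=R^{1}_{\alpha-1/2}$. Therefore
\begin{equation}\label{derivatives}
\begin{aligned}
\hn\tilde u&=He+\tfrac{3}{2}(1+K)\re(\zeta^{1/2}\xi)+R^{1}_{\sigma-1},\\
\hn^{2}\tilde u&=\tfrac{3}{4}(1+K)\re(\zeta^{-1/2}\xi\otimes\xi)+R^{0}_{\sigma-2}.
\end{aligned}
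\end{equation}
In particular $J=(\varepsilon^{2}(t,G,0),0,\varepsilon He)+R^{1}_{1/2}$. Taylor's formula and (R3) give
\begin{equation}\label{freezing}
a(J)=\bar a+R^{1}_{1/2},\qquad\ell(J)=\bar ae+R^{1}_{1/2},
\end{equation}
the second identity on $\{\theta=0\}$ in case (II).

The leading term of $\bar a:\hn^{2}\tilde u$ vanishes by the first equation in \eqref{omega}. Since $\sigma-2<0$, the first expression in \eqref{N obstacle} is $R^{0}_{\sigma-2}$. On $\{\theta=0\}$ the number $\zeta$ is positive, so the leading term of $\bar a(e,\hn\tilde u)$ vanishes by the second equation in \eqref{omega}. Since $\sigma-1<1$, the second expression is $R^{1}_{\sigma-1}$. This proves (a).

We check (b). For $\varepsilon=0$, the expressions \eqref{N obstacle} are the Laplacian and the normal derivative of $\tilde u\circ\Psi^{-1}$, composed with $\Psi$. Also $\omega=i(1+|\nabla_{t}G|^{2})^{1/2}$ has zero derivative at $w=0$. We use \eqref{variation}. Its last term vanishes, because $\Delta U=0$ and $\partial_{z_{2}}U=0$ on $\{\theta=0\}$. So $D_{w}N_{0}(0)w$ is given by \eqref{def L} with
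\begin{equation*}
h=-\tfrac{3}{2}G\re z^{1/2}+Hz_{2}+K\re z^{3/2}+v.
\end{equation*}

\medskip
\noindent\emph{Step 4: conclusion.} We return to the given solution, and work in a small cylinder with $\varepsilon=1$. Let $G=E\gamma$, $H=Eb$ and $K=E(k-1)$. By Step 2 and Lemma~\ref{extension}, they belong to $\cA^{1+\alpha}$, $\cA^{1/2+\alpha}$ and $\cA^{\alpha}$. Define $v$ by \eqref{ansatz} with $\tilde u=u\circ\Psi$. It satisfies the side condition, and we claim that $v\in\cC^{2}_{\sigma}$ near $0$.

On the ball of radius $r/2$ about a point $(t_{1},z)$ we have
\begin{equation*}
|H-b(t_{1})|\leq Cr^{1/2+\alpha},\qquad|1+K-k(t_{1})|+|\omega-\omega_{t_{1}}|\leq Cr^{\alpha}.
\end{equation*}
So by \eqref{L2 expansion}, the $L^{2}$ average of $v$ on this ball is at most $Cr^{\sigma}$.

Next, $\hn\tilde u-He\in\cC^{1}_{1/2}$ by \eqref{first bounds} and \eqref{second bounds}. Hence \eqref{freezing} holds along the given solution, with remainders in $\cC^{1}_{1/2}$. The formulas \eqref{derivatives} hold for $\tilde u-v$. Using \eqref{EL}, \eqref{BC} and the two cancellations of Step 3, we find
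\begin{equation*}
a(J):\hn^{2}v\in\cC^{0}_{\sigma-2},\qquad\ell(J)\cdot\hn v\big|_{\theta=0}\in\cC^{1}_{\sigma-1}.
\end{equation*}
These are linear equations for $v$. After scaling a ball of radius comparable to $r$ to unit size, the first is uniformly elliptic with bounded $C^{\alpha}$ coefficients, and the second is uniformly oblique with bounded $C^{1,\alpha}$ coefficients. The local Schauder estimates prove the claim.

Lemma~\ref{rescaling} now gives $w^{\varepsilon}\to0$ in $X$. In $Q_{1}$ we have $\chi=1$, and $w^{\varepsilon}$ represents the solution $\varepsilon^{-3}u(\varepsilon^{2}\,\cdot)$ through \eqref{ansatz}. The equation $\cD G=0$ is invariant under scaling. So $N_{\varepsilon}(w^{\varepsilon})=0$ in $Q_{1}$, which is (c). By Theorem~\ref{criterion}, $G^{\varepsilon}(t,0)=\varepsilon^{-2}\gamma(\varepsilon^{2}t)$ is analytic near $t=0$. \qed

\section{Proof of Theorem~\ref{thm partition}}
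We use the wedge (III). The equation now changes across the three interfaces, so the coordinates must straighten them as well as the junction.

\medskip
\noindent\emph{Step 1: a two-valued function.} Let $0\in\mathcal{F}_{3/2}$. By Theorem~\ref{ognibene}, after a rotation $\mathcal{F}_{3/2}$ is locally the graph $\{z=\gamma(t)\}$, where $\gamma$ is complex valued and $C^{1,\alpha}$, with $\gamma(0)=0$ and $\nabla\gamma(0)=0$. We may take $\alpha<1/2$.

The three hypersurfaces divide a neighborhood of $0$ into three sectors, and exactly one $u_{i}$ is positive in each. Adjacent sectors have different indices. Otherwise \eqref{extremality} would give $-\Delta u_{i}=\lambda_{i}u_{i}$ across their interface, contradicting the strong maximum principle. Across an interface between $u_{i}$ and $u_{j}$, \eqref{extremality} gives $-\Delta(u_{i}-u_{j})=\lambda_{i}u_{i}-\lambda_{j}u_{j}$.

On the double cover of the complement of the junction, let $u=\pm u_{i}$, with the sign changing at each interface. Since there are three interfaces, $u$ takes opposite values on the two sheets, and
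\begin{equation}\label{two valued}
-\Delta u=\lambda u,\qquad\lambda=\lambda_{i}\mbox{ where }u_{i}>0.
\end{equation}
The right side is locally Lipschitz, because $u$ vanishes wherever $\lambda$ jumps.

By \eqref{almgren}, $\mathsf{N}(\rho)\geq3/2-C\rho$ and $\mathsf{H}(\rho)\leq C\rho^{3}$ at all junction points near $0$. As the $u_{i}$ are subsolutions, $|u|\leq C\operatorname{dist}(\cdot,\mathcal{F}_{3/2})^{3/2}$. Let $G=E\gamma$, $\Psi_{0}(t,z)=(t,z+G)$ and $\tilde u=u\circ\Psi_{0}$. Interior estimates for \eqref{two valued} give $\tilde u\in\cC^{2}_{3/2}$ near $0$.

\medskip
\noindent\emph{Step 2: expansion along the junction.} We view $\nabla_{t}G$ as a real $2\times(d-2)$ matrix, and let
\begin{equation*}
S=(I+\nabla_{t}G\,\nabla_{t}G^{T})^{1/2}
\end{equation*}
act on $z\in\R^{2}$. Let $S_{t}$ be its value at $(t,0)$. Maps close to the identity are lifted to the double cover in the obvious way.

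At an edge point $x_{1}=(t_{1},0)$, the $z$-block of $\hat a=D\Psi_{0}^{-1}D\Psi_{0}^{-T}$ is $S_{t_{1}}^{2}$. As in the previous section, $|\hat a:\nabla^{2}\tilde u|\leq C|x-x_{1}|^{\alpha}r^{-1/2}$. Remark~\ref{frozen} with $\zeta=S_{t_{1}}^{-1}z$ gives
\begin{equation}\label{L2 junction}
\big\|\tilde u-\re\big(k(t_{1})(S_{t_{1}}^{-1}z)^{3/2}\big)\big\|_{L^{2}(B_{\rho}(x_{1}))}\leq C\rho^{d/2+\sigma}.
\end{equation}
Comparing two centers as before, we see that $k$ is $C^{\alpha}$.

At the origin $\mathsf{N}(\rho)\to3/2$, so $\mathsf{H}(\rho)\geq c\rho^{3+\alpha}$ for small $\rho$ by \eqref{almgren}. Together with \eqref{L2 junction}, this shows that $k(0)\neq0$. We rotate the $z$-plane and multiply $u$ by a constant, so that $k(0)=1$. Put
\begin{equation}\label{def M}
K=E(k^{-2/3}-1),\qquad Mz=S\big((1+K)z\big),
\end{equation}
and let $M_{t}$ be the value of $M$ at $(t,0)$. The leading term in \eqref{L2 junction} is then $U(M_{t_{1}}^{-1}z)$.

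\medskip
\noindent\emph{Step 3: straightening the level sets.} The field $V=\nabla U/|\nabla U|^{2}$ is homogeneous of degree $-1/2$ and changes sign between the sheets. We claim that near $0$ there is $v\in\cC^{2}_{\sigma}$, satisfying the side condition, such that
\begin{equation}\label{hodograph}
u\circ\Psi=U,\qquad\mbox{where }\Psi(t,z)=\big(t,\ G+M(z-vV)\big).
\end{equation}
Here $G$ and $M$ are evaluated at $(t,|z|)$.

Fix a point $\bar x=(t_{1},\bar z)$ near $0$, where $\rho=|\bar z|>0$. The function
\begin{equation*}
\Pi(t,z)=U\big(M_{t_{1}}^{-1}(z-\gamma(t_{1})-\nabla\gamma(t_{1})(t-t_{1}))\big)
\end{equation*}
is harmonic, by the definition of $S$. In the rest of this step, norms are taken on balls of radius $c\rho$, after dividing lengths by $\rho$. Near $\bar x$,
\begin{equation}\label{GM close}
\|G-\gamma(t_{1})-\nabla\gamma(t_{1})(t-t_{1})\|_{C^{2,\alpha}}\leq C\rho^{1+\alpha},\qquad\|M-M_{t_{1}}\|_{C^{2,\alpha}}\leq C\rho^{\alpha}.
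\end{equation}
By \eqref{L2 junction} and \eqref{GM close}, the $L^{2}$ average of $u-\Pi$ near $\Psi_{0}(\bar x)$ is at most $C\rho^{\sigma}$. By \eqref{two valued} and the Schauder estimate, $\|u-\Pi\|_{C^{2,\alpha}}\leq C\rho^{\sigma}$ there.

Let $y$ be a real variable with $|y|\leq c$, and substitute $v=\rho^{3/2}y$ in \eqref{hodograph}. Since $V\cdot\nabla U=1$, we have
\begin{equation*}
\rho^{-3/2}\big(U(z-\rho^{3/2}yV)-U(z)\big)=-y\,\Theta_{0}(z/\rho,y),
\end{equation*}
where $\Theta_{0}$ is smooth and $\Theta_{0}(\cdot,0)=1$. By the estimates above,
\begin{equation*}
\rho^{-3/2}(u\circ\Psi-U)=-y\,\Theta_{0}(z/\rho,y)+\Theta_{1}(x,y),\qquad\|\Theta_{1}\|_{C^{2,\alpha}}\leq C\rho^{\alpha},
\end{equation*}
with the norm taken jointly in $(x,y)$. For small $c$ and $\rho$, the right side has $y$-derivative at most $-1/2$ and exactly one zero $y(x)$. By the implicit function theorem, $y(x)$ is bounded in $C^{2,\alpha}$. The identity $y=\Theta_{1}(x,y)/\Theta_{0}(z/\rho,y)$ then gives $\|y\|_{C^{2,\alpha}}\leq C\rho^{\alpha}$.

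By uniqueness, the local solutions $v=\rho^{3/2}y$ agree on overlaps and change sign between the sheets. This proves the claim.

By \eqref{hodograph}, $\Psi$ maps each of the three nodal sectors of $U$ into the positivity set of a single $u_{i}$. So $(\lambda u)\circ\Psi=\lambda(\theta)U$, where $\lambda(\theta)$ is a fixed function which is constant on each of these sectors. Note that $\lambda(\theta)U\in\cC^{0}_{\sigma-2}$ does not depend on $t$.

\medskip
\noindent\emph{Step 4: the map $N_{\varepsilon}$.} Now let $w=(G,K,v)$ be an arbitrary small element of $X$. Here $G\in\cA^{1+\alpha}$ and $K\in\cA^{\alpha}$ are complex valued, and their real and imaginary parts are the four coefficients. Define $S$, $M$ and $\Psi$ from $w$ by the formulas above, and let $\hn=D\Psi^{-T}\nabla$. We set
\begin{equation*}
N_{\varepsilon}(w)=\big(\hn\cdot\hn U+\varepsilon^{4}\lambda(\theta)U,\ \cD G,\ \cD K\big).
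\end{equation*}

We check (a). The entries of $M$ are analytic functions of $w$ with values in $\cB$, and $vV=R^{2}_{1+\alpha}$. Hence
\begin{equation*}
D\Psi=\begin{pmatrix}I&0\\ \nabla_{t}G&M\end{pmatrix}+R^{1}_{\alpha}.
\end{equation*}
The vectors $\hn z_{1}$ and $\hn z_{2}$ are the last two rows of $D\Psi^{-1}$, that is, the rows of $M^{-1}(-\nabla_{t}G,\ I)+R^{1}_{\alpha}$. Since $M^{-1}S^{2}M^{-T}=|1+K|^{-2}I$, we get
\begin{equation*}
\hn z_{i}\cdot\hn z_{j}=|1+K|^{-2}\delta_{ij}+R^{1}_{\alpha},\qquad\hn\cdot\hn z_{i}=R^{0}_{\alpha-1}.
\end{equation*}
As $U$ is a harmonic function of $z$ alone,
\begin{equation*}
\hn\cdot\hn U=\sum_{i,j}(\hn z_{i}\cdot\hn z_{j})\,\partial_{z_{i}}\partial_{z_{j}}U+\sum_{i}(\hn\cdot\hn z_{i})\,\partial_{z_{i}}U=R^{0}_{\sigma-2}.
\end{equation*}

We check (b). The derivative of $S$ at $w=0$ vanishes, so the variation of $\Psi$ is $(0,G+Kz-vV)$. By \eqref{variation}, $D_{w}N_{0}(0)w$ is given by \eqref{def L} with
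\begin{equation*}
h=-\tfrac{3}{2}\re(Gz^{1/2})-\tfrac{3}{2}\re(Kz^{3/2})+v.
\end{equation*}

Finally, apply Lemma~\ref{rescaling} to the triple $(G,K,v)$ constructed in Steps 1--3. In $Q_{1}$, the map associated with $w^{\varepsilon}$ is $\varepsilon^{-2}\Psi(\varepsilon^{2}\,\cdot)$. It is a local $C^{2}$ diffeomorphism off the edge, and it pulls $u^{\varepsilon}=\varepsilon^{-3}u(\varepsilon^{2}\,\cdot)$ back to $U$. Since $-\Delta u^{\varepsilon}=\varepsilon^{4}\lambda(\varepsilon^{2}\,\cdot)u^{\varepsilon}$, we have $N_{\varepsilon}(w^{\varepsilon})=0$ in $Q_{1}$. This is (c), and Theorem~\ref{criterion} shows that $\gamma$ is analytic near $0$. \qed

\appendix
\section{Implicit functions without surjectivity}

\begin{lemma}\label{implicit}
Let $X,Y$ be Banach spaces, and let $L:X\to Y$ be bounded with $\|w\|\leq C_{0}\|Lw\|$. Let $O\subseteq\R^{n}$ be open and let $B\subseteq X$ be an open ball. Let $N:O\times B\to Y$ be analytic (smooth), with $\|D_{w}N-L\|\leq1/(2C_{0})$. If $\tau\mapsto w_{\tau}\in B$ is any map such that $N(\tau,w_{\tau})$ is constant, then this map is analytic (smooth).
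\end{lemma}
\begin{proof}
Since $B$ is convex,
\begin{equation*}
\|w_{\tau'}-w_{\tau}\|\leq2C_{0}\|N(\tau',w_{\tau'})-N(\tau',w_{\tau})\|=2C_{0}\|N(\tau,w_{\tau})-N(\tau',w_{\tau})\|.
\end{equation*}
So $w_{\tau'}-w_{\tau}=O(|\tau'-\tau|)$ as $\tau'\to\tau$. Let $A(\tau)=D_{w}N(\tau,w_{\tau})$ and $f(\tau)=-D_{\tau}N(\tau,w_{\tau})$. Then $\|w\|\leq2C_{0}\|A(\tau)w\|$, and
\begin{equation*}
A(\tau)(w_{\tau'}-w_{\tau})=f(\tau)(\tau'-\tau)+O(|\tau'-\tau|^{2}).
\end{equation*}
The range of $A(\tau)$ is closed, so it contains the range of $f(\tau)$. It follows that $w_{\tau}$ is differentiable, with $A\,Dw=f$.

Next we note that if $Ag=f$, with $A$ as above and $A,f\in C^{k}$, then $g\in C^{k}$. Indeed,
\begin{equation*}
A(\tau)\big(g(\tau')-g(\tau)\big)=f(\tau')-f(\tau)-\big(A(\tau')-A(\tau)\big)g(\tau').
\end{equation*}
As $g$ is locally bounded, this shows that $g$ is continuous. For $k\geq1$ it also shows that $g$ is differentiable, with $A\,\partial g=\partial f-(\partial A)g$, and we conclude by induction on $k$. Taking $g=Dw$, we see that $w\in C^{k}$ implies $w\in C^{k+1}$. So $w$ is smooth.

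Now let $N$ be analytic, and fix $\tau_{0}\in O$. There are $M,\rho>0$ such that, for all $\tau$ near $\tau_{0}$, the $l$-linear Taylor coefficient of $N$ at $(\tau,w_{\tau})$ has norm at most $M\rho^{-l}$. Here $\R^{n}\times X$ carries the sum norm. For a unit vector $\nu$, let $\sum_{l\geq1}\xi_{l}s^{l}$ be the Taylor series of $w_{\tau+s\nu}-w_{\tau}$. Comparing powers of $s$ in the equation expresses $A(\tau)\xi_{l}$ in terms of $\nu$ and $\xi_{1},\dots,\xi_{l-1}$. By induction $\|\xi_{l}\|\leq y_{l}$, where $y=\sum_{l\geq1}y_{l}s^{l}$ solves
\begin{equation*}
y=2C_{0}M\Big(\frac{s}{\rho}+\sum_{l\geq2}\Big(\frac{s+y}{\rho}\Big)^{l}\Big),\qquad y(0)=0.
\end{equation*}
This series converges near $s=0$ by the scalar implicit function theorem. Hence $\|\partial_{\nu}^{l}w_{\tau}\|\leq C^{l}l!$ for $l\geq1$, uniformly in $\nu$ and in $\tau$ near $\tau_{0}$. So $w_{\tau}$ is analytic.
\end{proof}

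\end{document}
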